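\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

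\title[Perfect powers in polynomial products]{Small roots modulo primes and their squares:\\ With an application to perfect powers in polynomial products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $f\in\Z[X]$ has odd degree and no positive integer root, then $f(1)f(2)\cdots f(N)$ is a square for only finitely many $N$. If $f$ has degree $d\geq 3$ and Galois group $S_d$, then this product is a perfect power for only finitely many $N$. Both results are cases of one criterion: for large $N$, the product can be a $k$-th power only if $k$ divides the number of roots of $f$ fixed by each element of the Galois group. The proof rests on two estimates for small roots of polynomial congruences of arbitrary degree. The first concerns primes $p$ modulo which a root of $f$ and a given large integer are both small. The second is a power-saving bound for the number of primes $p$ such that $f$ has a small root modulo $p^2$.
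\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\Z[X]$ be a nonconstant polynomial with no positive integer root, and form the products
\[
\Pi_f(N)=f(1)f(2)\cdots f(N).
\]
How often can $\Pi_f(N)$ be a square, or a higher power? For $f(X)=X$, Bertrand's postulate shows that $N!$ is never a perfect power when $N\geq2$, and Erd\H{o}s and Selfridge \cite{ES75} proved the same for every product of two or more consecutive positive integers. For $f(X)=X^2+1$, Cilleruelo \cite{Cil08} showed that $\Pi_f(N)$ is a square only for $N=3$, as conjectured by Amdeberhan, Medina and Moll \cite{AMM08}.

For irreducible polynomials of arbitrary degree, the question was taken up by Cilleruelo, Luca, Quir\'os and Shparlinski \cite{CLQS10}. They proved that the $N$ for which $\Pi_f(N)$ is a square form a sparse set. To our knowledge, the finiteness of this set has remained open for a general polynomial of any degree $d\geq3$ (see \S\ref{sec_literature}). In this paper we prove finiteness for all polynomials of odd degree, and for almost all polynomials of each even degree $d\geq 4$. The result is governed by the following invariant.

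\begin{defin}
Let $G$ be the Galois group of the splitting field of $f$ over $\Q$. For $\sigma\in G$, let $\chi_f(\sigma)$ be the number of roots of $f$ fixed by $\sigma$, counted with multiplicity. We set
\[
e(f)=\gcd\{\chi_f(\sigma):\sigma\in G\}.
\]
\end{defin}

Thus $e(f)$ divides the degree of $f$. It also divides the number of real roots, and the number of roots modulo any sufficiently large prime, counted with multiplicity.

\begin{thm}\label{thm_main}
Let $f\in\Z[X]$ be nonconstant with no positive integer root, and let $b\in\Q^\times$. There exists $N_0=N_0(f,b)$ such that if $N\geq N_0$ and
\[
f(1)f(2)\cdots f(N)=by^k
\]
for some $y\in\Q$ and some integer $k\geq1$, then $k$ divides $e(f)$. If in addition $f(X)=f(-X)$ and $f$ has no rational root, then $2k$ divides $e(f)$.
\end{thm}

\begin{cor}\label{cor_main}
Let $f\in\Z[X]$ have degree $d\geq1$ and no positive integer root.
\begin{enumerate}[(i)]
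\item If $d$ is odd, then $\Pi_f(N)$ is a square for only finitely many $N$.
\item If $f$ is irreducible, with Galois group $S_d$ for $d\geq3$ or $A_d$ for $d\geq4$, then $\Pi_f(N)$ is a perfect power for only finitely many $N$.
\item For each $d\geq2$, the product $(1^d+2)(2^d+2)\cdots(N^d+2)$ is a perfect power for only finitely many $N$.
\end{enumerate}
\end{cor}

By a theorem of van der Waerden \cite{vdW36}, part (ii) applies to a set of density one among the polynomials of any given degree $d\geq3$, ordered by height.

\begin{rem}[The remaining exponents]
Some restriction on $k$ is necessary. For $f=X(X+1)$ we have $e(f)=2$, and $\Pi_f(N)=N!^2(N+1)$ is a square infinitely often. For irreducible $f$ one expects finiteness for the exponents $k\geq 2$ dividing $e(f)$ as well, and we do not prove this. For instance, Theorem \ref{thm_main} says nothing about squares when $f=X^4+1$.
\end{rem}

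\subsection{A quantitative version, and two results on small roots}

We obtain Theorem \ref{thm_main} by finding many primes that divide the product to an exponent not divisible by $k$. When $f$ has no rational root, we can do this uniformly over arithmetic progressions of polynomial size.

\begin{thm}\label{thm_quant}
Let $f\in\Z[X]$ be nonconstant, and let $A\geq1$ and $\ep>0$. The following holds for all $N\geq N_1(f,A,\ep)$. Let $a,q$ be integers, and suppose that either
\begin{enumerate}[(i)]
\item $f$ has no positive integer root, and $(a,q)=(0,1)$; or
\item $f$ has no rational root, $|a|\leq N^A$ and $1\leq q\leq N^A$.
\end{enumerate}
Then for every positive integer $k\nmid e(f)$, there are at least $N^{1-\ep}$ primes $p\in[N^{1-\ep},N]$ such that
\[
k\nmid\ord_p\prod_{n=1}^Nf(a+qn).
\]
\end{thm}

In particular, if $e(f)$ is odd then the squarefree part of $|\Pi_f(N)|$ is at least $\exp(N^{1-\ep})$ for all large $N$. Rational roots must be excluded in (ii): for $f=2X-1$, $q=1$, $a=-N/2$ and $4\mid N$, the product is a square.

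Theorem \ref{thm_quant} has two main inputs. To state the first, fix $g\in\Z[X]$ and an integer $N$. For a prime $p$, let $r(p)$ be the least positive integer $r$ with $p\mid g(r)$, with $r(p)=\infty$ if there is none. Let $s(p)$ be the least positive integer congruent to $N$ modulo $p$, and set
\[
\mu(p)=\max\{r(p),s(p)\}.
\]

\begin{thm}[Small roots modulo $p$]\label{thm_modp}
For each integer $J\geq1$ there exists $Y_0(J)$ with the following property. Let $g\in\Z[X]$ have degree $d\geq2$ and no rational root. Let $Y\geq Y_0(J)$ and $N>2^{J+1}Y$ be integers, and let $H\geq\max\{\|g\|,N\}$. Then
\[
\sum_{p:\ Y<\mu(p)\leq2^JY}\frac{\log p}{\mu(p)}\leq100\,d\sqrt J\,\log H .
\]
\end{thm}

Here $\|g\|$ is the largest absolute value of a coefficient of $g$. Every prime with $s(p)\leq 2^jY$ divides $\prod_{1\leq s\leq2^jY}(N-s)$, so each of the $J$ dyadic ranges contributes at most $2\log H$. The content of the theorem is that $J$ can be replaced by $\sqrt J$.

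\begin{thm}[Small roots modulo $p^2$]\label{thm_modp2}
Let $h\in\Z[X]$ be irreducible over $\Q$ of degree $d\geq2$, and let $A\geq1$. There exists $c=c(d,A)>0$ such that for all $P\geq2$ and all integers $a,q$ with $|a|\leq P^A$ and $1\leq q\leq P^A$,
\[
\#\{P<p\leq2P:\ p^2\mid h(a+qn)\text{ for some integer }|n|\leq P^{5/4}\}\ll_{h,A}P^{1-c}.
\]
\end{thm}

\subsection{The strategy}

For quadratic $f$, one looks for a prime much larger than $N$ that divides $\Pi_f(N)$ exactly once. In higher degree such a prime may divide several of the values $f(n)$, or divide one value several times. We work instead with primes slightly smaller than $N$.

Suppose for simplicity that $f$ is irreducible of degree at least $2$. If $f$ has $\chi$ roots modulo $p$, and $N=mp+s$ with $1\leq s<p$, then
\[
\ord_p\Pi_f(N)=m\chi
\]
unless $p\mid f(r)$ for some $1\leq r\leq s$, or $p^2\mid f(n)$ for some $1\leq n\leq N$. The Chebotarev density theorem in short intervals provides many primes for which $k\nmid m\chi$ and $s$ is smaller than $p$ by a small power of $N$. Give each of them the weight $(\log p)/s$. Then every dyadic range of $s$ under consideration carries weight $\gg\log N$, so $J$ ranges carry weight $\gg J\log N$. By Theorem \ref{thm_modp}, the first exception accounts for only $O(\sqrt J\log N)$ of this. By Theorem \ref{thm_modp2}, the second is negligible. It then suffices to take $J$ to be a large constant.

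\subsection{Outline of the paper}

Section \ref{sec_literature} reviews earlier work and collects four lemmas. In \S\ref{sec_deduction} we deduce Theorem \ref{thm_quant}, Theorem \ref{thm_main} and Corollary \ref{cor_main} from the two results on small roots. These are proved independently of each other: Theorem \ref{thm_modp2} in \S\ref{sec_modp2}, and Theorem \ref{thm_modp} in \S\ref{sec_modp}.

\subsection{Notation and terminology}

A perfect power is an integer $y^k$ with $y\in\Z$ and $k\geq2$. The letter $p$ denotes a rational prime, and $\ord_p$ is the $p$-adic valuation. For a number field $K$ we write $\Ocal_K$ for its ring of integers, and $\Nm$ for the norm to $\Q$ of an element or an ideal. The \emph{house} of an algebraic number is the largest absolute value of its conjugates. We write $\bX=(X_1,X_2)$, and the degree of a polynomial in $\bX$ means its total degree.

\section{Previous literature and preliminaries}\label{sec_literature}

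\subsection{Earlier work on polynomial products}

Cilleruelo's argument for $X^2+1$ was adapted to two further quadratics by Fang \cite{Fan09}, and to irreducible quadratics more generally by Yang, Togb\'e and He \cite{YTH11}. Finiteness is also known for certain special polynomials of higher degree. G\"urel and Ki\c{s}isel \cite{GK10} treated $X^3+1$, Spiegelhalter and Vandehey \cite{SV11} treated certain products of linear and quadratic factors, and Gaitanas \cite{Gai16} treated a family of quartics by means of an identity. Assuming the $abc$ conjecture, Zhang \cite{Zha12} showed for certain binomials of even degree $d$ that $\Pi_f(N)$ is eventually not a $d$-th power. For binomials without rational roots, this now follows unconditionally from the last assertion of Theorem \ref{thm_main}.

For general $f$, the closest earlier results are counting estimates. For irreducible $f$ of degree at least $2$, Cilleruelo, Luca, Quir\'os and Shparlinski \cite{CLQS10} obtained a power saving for the number of $N$ in an interval for which $\Pi_f(N)$ lies in a given class modulo squares. Spiegelhalter and Vandehey \cite{SV11} gave bounds of the form $O(x^{c})$, with $c<1$, for the number of $N\leq x$ for which $\Pi_f(N)$ is a perfect power.

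\subsection{Relation to power-free values and common divisors}

Theorem \ref{thm_modp2} belongs to the study of power-free values of polynomials. Our proof follows the plan of Nair \cite{Nai76} and Huxley and Nair \cite{HN80}: pass to the number field generated by a root, and use auxiliary polynomials to show that the relevant algebraic integers are well spaced. We construct auxiliary polynomials of large degree by the pigeonhole principle, which gives a saving for squares in every degree. The grouping of short elements of prime ideals along lines $\beta+\Z$, and the use of the order $\Z[\beta]$, also appear in recent work of Lee \cite{Lee26} on large prime factors of polynomial values. In low degree the determinant method handles all the relevant sizes of $p$; see Reuss \cite{Reu15} for cubics and \cite{OAI26} for quartics. The saving in Theorem \ref{thm_modp2} is far too small to count squarefree values.

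Theorem \ref{thm_modp} bounds, on average over dyadic scales $Z$, the common prime factors of $\prod_{r\leq Z}g(r)$ and $\prod_{s\leq Z}(N-s)$. It resembles the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ03} on $\gcd(a^n-1,b^n-1)$, in that the saving comes from a condition of codimension two. Its proof uses classical tools of transcendence theory: Siegel's lemma, Fel'dman's basis of binomial polynomials (see \cite{Wal00}), and the comparison of a polynomial with its translates, as in the zero estimates of Masser and W\"ustholz \cite{MW81}.

\subsection{Useful lemmas}

Our one deep input is the Chebotarev density theorem in short intervals.

\begin{lem}[Balog--Ono \cite{BO01}]\label{lem_cheb}
Let $L/\Q$ be a finite Galois extension with group $G$, and let $\mathcal C\subset G$ be a conjugacy class. There exists $\delta=\delta(L)\in(0,1)$ such that the number of unramified primes $p\in(x,x+z]$ with Frobenius class $\mathcal C$ is
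\[
\Big(\frac{|\mathcal C|}{|G|}+o(1)\Big)\frac z{\log x}
\]
as $x\to\infty$, uniformly for $x^{1-\delta}\leq z\leq x$.
\end{lem}

\begin{lem}[Siegel; {\cite[\S 2.9]{BG06}}]\label{lem_siegel}
A system of $\rho$ homogeneous linear equations in $\nu>\rho$ unknowns, with integer coefficients of absolute value at most $M\geq1$, has a nonzero integer solution whose entries have absolute value at most $(\nu M)^{\rho/(\nu-\rho)}$.
\end{lem}

The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem_binomial}
Let $E\geq 1$, $0\leq i,x\leq E$ and $l\geq0$ be integers, and let $\Lambda_E=\mathrm{lcm}(1,\ldots,E)$. Let $\gamma$ be the coefficient of $(X-x)^l$ in the Taylor expansion of $\binom Xi$ at $x$. Then $|\gamma|\leq4^E$ and $\Lambda_E^l\gamma\in\Z$.
\end{lem}

\begin{proof}
On the circle $|X-x|=1$ we have $|\binom Xi|\leq\binom{x+i}i\leq4^E$, so the first claim follows from Cauchy's inequality. Next, $i!\,\gamma$ is a sum of products, each obtained by omitting $l$ factors from a product of $i$ consecutive integers. For each prime power $p^v\leq i$, at least $\lfloor i/p^v\rfloor-l$ of the remaining factors are divisible by $p^v$. Each product therefore has valuation at least $\ord_p(i!)-l\ord_p\Lambda_E$.
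\end{proof}

\begin{lem}\label{lem_reduce}
Let $U_1,U_2\in\C[\bX]$ be coprime and nonconstant. Then every element of $\C[\bX]$ is congruent modulo the ideal $(U_1,U_2)$ to a polynomial of degree at most $\deg U_1+\deg U_2$.
\end{lem}

\begin{proof}
Let $d_i=\deg U_i$. The homogenizations of $U_1,U_2$ are coprime, so they define a finite subscheme $Z\subset\mathbb P^2$, and there is an exact sequence
\[
0\to\Ocal\to\Ocal(d_2)\oplus\Ocal(d_1)\to\mathcal I_Z(d_1+d_2)\to0 .
\]
On $\mathbb P^2$ we have $H^1(\Ocal(d_i))=0$ and $H^2(\Ocal)=0$, so $H^1(\mathcal I_Z(d_1+d_2))=0$. Hence the forms of degree $d_1+d_2$ surject onto $H^0(\Ocal_Z(d_1+d_2))$. The part of $Z$ in the affine plane contributes the direct factor $\C[\bX]/(U_1,U_2)$ of this space.
\end{proof}

\section{Reduction to the results on small roots}\label{sec_deduction}

In this section we assume Theorems \ref{thm_modp} and \ref{thm_modp2}.

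\subsection{Deduction of Theorem \ref{thm_quant}}

Let $d=\deg f$, and write $f=c_f\prod_if_i^{m_i}$, where $c_f\in\Z$ and the $f_i\in\Z[X]$ are primitive, irreducible, nonconstant and pairwise coprime. Let $L$ be the splitting field of $f$, with Galois group $G$, and let $\delta$ be as in Lemma \ref{lem_cheb}. Let $c_0$ be the least of the constants $c(\deg f_i,2A)$ from Theorem \ref{thm_modp2}, taken over the nonlinear $f_i$, with $c_0=1$ if there are none. Set
\[
\eta=\tfrac1{10}\min\{\ep,\delta,c_0\},
\]
and fix an integer $J$ so large that
\begin{equation}\label{J_choice}
\frac{\eta J}{10|G|}\geq100\,d\,(Ad+1)\sqrt J+2 .
\end{equation}
Let $Y=\lfloor N^{1-2\eta}\rfloor$. Throughout, $N$ is sufficiently large in terms of $f,A,\ep$ only.

Since $k\nmid e(f)$, there is some $\sigma\in G$ with $k\nmid\chi_f(\sigma)$. Let $\mathcal C$ be its conjugacy class, and define
\[
\mathcal M=\{1\leq m\leq N^\eta:\ k\nmid m\chi_f(\sigma)\}.
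\]
Of any two consecutive integers $m$, at least one satisfies $k\nmid m\chi_f(\sigma)$. Hence
\begin{equation}\label{harmonic}
\sum_{m\in\mathcal M}\frac1m\geq\sum_{1\leq i\leq N^\eta/2}\frac1{2i}\geq\frac12\log(N^\eta/2).
\end{equation}

Let $\Pcal$ be the set of primes $p$ with Frobenius class $\mathcal C$ such that
\[
N=mp+s\qquad\text{for some }m\in\mathcal M\text{ and }Y<s\leq2^JY.
\]
Any such prime satisfies $2^JY<N^{1-\eta}/2\leq p\leq N$. Therefore $m=\lfloor N/p\rfloor$ and $s=s(p)$ are determined by $p$. For a subset $\Pcal'\subseteq\Pcal$, define its weight by
\[
w(\Pcal')=\sum_{p\in\Pcal'}\frac{\log p}{s(p)}.
\]
Each prime has weight at most $(\log N)/Y$.

We first bound $w(\Pcal)$ from below. For fixed $m\in\mathcal M$ and $1\leq j\leq J$, the condition $2^{j-1}Y<N-mp\leq2^jY$ says that $p\in[x,x+z)$, where
\[
x=\frac{N-2^jY}m,\qquad z=\frac{2^{j-1}Y}m .
\]
Here $x\geq N^{1-\eta}/2$ and $N^{-2\eta}/2\leq z/x\leq1$. Since $\delta(1-\eta)>2\eta$, Lemma \ref{lem_cheb} applies. It shows that the sum of $\log p$ over the primes of class $\mathcal C$ in this interval is at least $z/(2|G|)$. These primes thus have total weight at least $1/(4|G|m)$. Summing over $j$ and $m$ and using \eqref{harmonic}, we find that
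\begin{equation}\label{total_weight}
w(\Pcal)\geq\frac{\eta J}{10|G|}\log N .
\end{equation}

We now remove two subsets of $\Pcal$:
\begin{align*}
\Pcal_1&=\{p\in\Pcal:\ p\mid f_i(a+qr)\text{ for some $i$ and some }1\leq r\leq s(p)\},\\
\Pcal_2&=\{p\in\Pcal:\ p\mid q,\text{ or }p^2\mid f_i(a+qn)\text{ for some $i$ and some }1\leq n\leq N\}.
\end{align*}
Linear factors $f_i$ contribute to neither set. Indeed, they occur only in case (i), and then $0<|f_i(r)|<p$ for $1\leq r\leq2^JY$, while $0<|f_i(n)|<p^2$ for $1\leq n\leq N$.

In particular $\Pcal_1$ is empty if all the $f_i$ are linear. Otherwise, let $g(X)$ be the product of $f_i(a+qX)$ over the nonlinear $f_i$. It has no rational root, and $\|g\|\leq N^{Ad+1}$. For $p\in\Pcal_1$ we have $r(p)\leq s(p)$, so that $\mu(p)=s(p)\in(Y,2^JY]$. Theorem \ref{thm_modp} with $H=N^{Ad+1}$ gives
\begin{equation}\label{weight_1}
w(\Pcal_1)\leq100\,d\,(Ad+1)\sqrt J\log N.
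\end{equation}

To treat $\Pcal_2$, cover $[N^{1-\eta}/2,N]$ by $O(\log N)$ intervals $(P,2P]$ with $N^{1-\eta}/4\leq P\leq N$. For these we have $N\leq P^{5/4}$ and $N^A\leq P^{2A}$, because $\eta\leq1/10$. At most $2A$ primes of $\Pcal$ divide $q$. Theorem \ref{thm_modp2} therefore gives $|\Pcal_2|\ll_{f,A}N^{1-c_0}\log N$. As $2\eta<c_0$, it follows that
\begin{equation}\label{weight_2}
w(\Pcal_2)\leq\log N .
\end{equation}

By \eqref{J_choice} and \eqref{total_weight}--\eqref{weight_2}, the set $\Pcal_0=\Pcal\setminus(\Pcal_1\cup\Pcal_2)$ has weight at least $\log N$. Hence $|\Pcal_0|\geq Y\geq N^{1-\ep}$, and $\Pcal_0\subset[N^{1-\ep},N]$.

Finally let $p\in\Pcal_0$, and write $N=mp+s(p)$. The prime $p$ does not divide $q$, and it is too large to divide $c_f$ or the leading coefficient or discriminant of any $f_i$. So $f_i(a+qX)$ has exactly $\chi_{f_i}(\sigma)$ roots modulo $p$. Since $p\notin\Pcal_1$, none of these roots lies in $[1,s(p)]$, while $(s(p),N]$ consists of $m$ complete residue systems. Thus exactly $m\chi_{f_i}(\sigma)$ of the values $f_i(a+qn)$ with $1\leq n\leq N$ are divisible by $p$. Since $p\notin\Pcal_2$, none is divisible by $p^2$. Consequently
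\[
\ord_p\prod_{n=1}^Nf(a+qn)=m\sum_im_i\chi_{f_i}(\sigma)=m\chi_f(\sigma),
\]
which is not divisible by $k$, since $m\in\mathcal M$. \qed

\subsection{Deduction of Theorem \ref{thm_main}}

Suppose that $\Pi_f(N)=by^k$, where $N$ is so large that $\ord_pb=0$ for all $p\geq N^{1/2}$. Then $k\mid\ord_p\Pi_f(N)$ for all these primes. Theorem \ref{thm_quant}(i) with $\ep=1/2$ shows that $k\mid e(f)$ once $N$ is large.

If $f$ is even and has no rational root, then $f(0)\neq0$ and
\[
\prod_{n=1}^{2N+1}f(n-N-1)=f(0)\,\Pi_f(N)^2=f(0)\,b^2y^{2k}.
\]
The same argument, using Theorem \ref{thm_quant}(ii) with length $2N+1$, $a=-N-1$ and $q=A=1$, shows that $2k\mid e(f)$. \qed

\subsection{Deduction of Corollary \ref{cor_main}}

Part (i) holds because $e(f)\mid d$. In part (ii), a transposition and a $3$-cycle in $S_d$ fix $d-2$ and $d-3$ roots, while a $3$-cycle and a double transposition in $A_d$ fix $d-3$ and $d-4$ roots. In both cases $e(f)=1$.

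For (iii), let $f=X^d+2$, which is irreducible. Choose a large prime $p\equiv3\pmod8$ that is congruent to $-1$ modulo every odd prime factor of $d$. Then $\gcd(d,p-1)=\gcd(d,2)$, and $-2$ is a square modulo $p$. So $f$ has exactly $\gcd(d,2)$ roots modulo $p$, and $e(f)\mid\gcd(d,2)$. For odd $d$ we apply the first assertion of Theorem \ref{thm_main}, and for even $d$ the second. \qed

\section{Small roots modulo $p^2$: proof of Theorem \ref{thm_modp2}}\label{sec_modp2}

Let $\alpha$ be a root of $h$, let $K=\Q(\alpha)$, and let $\ell$ be the leading coefficient of $h$. Then $\omega=\ell\alpha$ lies in $\Ocal_K$ and generates $K$. Fix the least integer $E>8d(A+2)$, and set
\[
B=P^{1/d},\qquad T=B^{1/(4E^2)}.
\]
In this section implied constants may depend on $h$ and $A$, and we may assume that $P$ is large in terms of these.

\subsection{Step 1: from primes to segments}

We discard the $O(1)$ primes $p>P$ that divide $\ell q\disc(h)$. Let $p$ be any other prime counted by the theorem, and choose $|n|\leq P^{5/4}$ with $p^2\mid h(a+qn)$. By Hensel's lemma, $h$ has a root in $\Z_p$ congruent to $a+qn$ modulo $p^2$. This root defines an embedding $K\to\Q_p$, and hence an unramified prime ideal $\pfrak$ of norm $p$ with
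\begin{equation}\label{cong_p2}
\omega-\ell a\equiv\ell qn\pmod{\pfrak^2}.
\end{equation}
By Minkowski's theorem, $\pfrak$ contains a nonzero element $\lambda_p$ of house $O(B)$. Then $p\mid\Nm\lambda_p$ and $0<|\Nm\lambda_p|\ll P$. In particular $|\Nm\lambda_p|>P$, and $\lambda_p$ determines $p$.

Fix an integral basis of $\Ocal_K$ whose first element is $1$. The coordinates of each $\lambda_p$ are $O(B)$. The difference of two distinct embeddings $K\to\C$ is a fixed nonzero linear form in these coordinates. Hence only $O(B^{d-1/2})$ of the $\lambda_p$ have images under two distinct embeddings that lie within $B^{1/2}$ of each other. We discard these as well, and let $\mathcal L$ be the set of the remaining $\lambda_p$. Thus
\begin{equation}\label{disc_large}
|\disc(\lambda)|\geq B^{d(d-1)/2}\qquad\text{for all }\lambda\in\mathcal L,
\end{equation}
and each $\lambda\in\mathcal L$ generates $K$.

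By a \emph{segment} we mean a subset of $\Ocal_K$ obtained by fixing the last $d-1$ coordinates and restricting the first to an interval of length $T$. The set $\mathcal L$ is covered by $O(P/T)$ segments. We will show that
\begin{equation}\label{segment_claim}
\text{each segment contains $O_\ep(P^\ep)$ elements of $\mathcal L$, for every $\ep>0$.}
\end{equation}
The number of primes in the theorem is then $O_\ep(P^{1+\ep}/T+P^{1-1/(2d)})$, which proves it with $c=1/(8dE^2)$.

Fix a segment that meets $\mathcal L$, and an element $\beta$ of the intersection. Write the intersection as $\{\beta+t:t\in\mathcal T\}$. Then $\mathcal T$ is a set of integers that contains $0$ and has diameter at most $T$.

\subsection{Step 2: an auxiliary rational function}

\begin{lem}\label{lem_pair}
There exist $F_0,F_1\in\Z[X]$ of degree less than $E$, with $\|F_0\|\leq P^{7/4}$, $\|F_1\|\leq P^{1/2}$ and $F_1(-\beta)\neq0$, such that
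\[
\Phi(X)=\ell qF_0(X)+(\omega-\ell a)F_1(X)
\]
is divisible by $(X+\beta)^2$ in $\Ocal_K[X]$.
\end{lem}

\begin{proof}
There are at least $P^{9E/4}$ pairs $(F_0,F_1)$ of degree less than $E$ with integer coefficients in $[0,P^{7/4}]$ and $[0,P^{1/2}]$ respectively. For each pair, $\Phi(-\beta)$ and $\Phi'(-\beta)$ are elements of $\Ocal_K$ of house $O(P^{A+2}B^E)$. So the number of possible values of $(\Phi(-\beta),\Phi'(-\beta))$ is
\[
\ll(P^{A+2}B^E)^{2d}=P^{2E+2d(A+2)}.
\]
By the choice of $E$, two different pairs give the same value. Their difference is a nonzero pair $(F_0,F_1)$ that satisfies the stated bounds and has $\Phi(-\beta)=\Phi'(-\beta)=0$. As $(X+\beta)^2$ is monic, it divides $\Phi$ in $\Ocal_K[X]$.

Suppose that $F_1(-\beta)=0$. Then $F_1$ is a multiple in $\Z[X]$ of the minimal polynomial $M$ of $-\beta$, and $|M(0)|=|\Nm\beta|>P$. The lowest nonzero coefficient of a nonzero multiple of $M$ is divisible by $M(0)$, so the bound on $\|F_1\|$ forces $F_1=0$. But then $F_0$ has a double zero at $-\beta$, so $M^2\mid F_0$. Since $\|F_0\|<P^2$, the same reasoning forces $F_0=0$. This is a contradiction.
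\end{proof}

Set $R=-F_0/F_1\in\Q(X)$. From $\Phi(-\beta)=0$ and $F_1(-\beta)\neq0$ we obtain
\begin{equation}\label{omega_R}
\omega=\ell a+\ell qR(-\beta).
\end{equation}

Now let $t\in\mathcal T$, and let $p,\pfrak,n$ be the data attached to $\lambda_p=\beta+t$. By Lemma \ref{lem_pair} we have $\Phi(t)\in\pfrak^2$. By \eqref{cong_p2}, it follows that
\[
\ell q\,(F_0(t)+nF_1(t))\in\pfrak^2\cap\Z=p^2\Z .
\]
Hence $p^2$ divides $F_0(t)+nF_1(t)$. On the other hand $T^E\leq P^{1/8}$, so
\[
|F_0(t)+nF_1(t)|\leq2ET^EP^{7/4}<p^2 .
\]
Thus $F_0(t)+nF_1(t)=0$. Let $\mathcal T'$ be obtained from $\mathcal T$ by removing the fewer than $E$ zeros of $F_1$. We have shown that $R(t)\in\Z$ for every $t\in\mathcal T'$.

\subsection{Step 3: counting the integer values of $R$}

Suppose first that $R$ is a polynomial, necessarily of degree less than $E$. We claim that $|\mathcal T'|<E$. If not, choose distinct $t_1,\ldots,t_E\in\mathcal T'$. Lagrange interpolation shows that $\Delta R\in\Z[X]$, where
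\[
\Delta=\prod_{i<j}|t_i-t_j|\leq T^{E^2}=B^{1/4}.
\]
By \eqref{omega_R}, the order $\Z[\Delta\omega]$ is then contained in $\Z[\beta]$. Therefore
\[
|\disc(\beta)|\leq|\disc(\Delta\omega)|=\Delta^{d(d-1)}|\disc(\omega)|\ll B^{d(d-1)/4}.
\]
This contradicts \eqref{disc_large}, and the claim follows.

Suppose next that $R$ is not a polynomial. Cancelling a primitive greatest common divisor of $F_0$ and $F_1$, we write $R=U/V$ with $U,V\in\Z[X]$ coprime over $\Q$ and $\deg V\geq1$. Since $U$ and $V$ divide $F_0$ and $F_1$ in $\Z[X]$, Gelfond's inequality \cite[\S1.6]{BG06} gives $\|U\|,\|V\|\ll P^2$. Their resultant is therefore a nonzero integer of size $O(P^{4E})$, and it lies in the ideal $(U,V)$ of $\Z[X]$. For $t\in\mathcal T'$ we have $V(t)\mid U(t)$, so $V(t)$ divides the resultant. The resultant has $O_\ep(P^\ep)$ divisors, and $V$ takes each value fewer than $E$ times. Hence $|\mathcal T'|\ll_\ep P^\ep$.

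This proves \eqref{segment_claim} in both cases, and with it Theorem \ref{thm_modp2}. \qed

\section{Small roots modulo $p$: proof of Theorem \ref{thm_modp}}\label{sec_modp}

Fix a root $\theta$ of $g$, and consider the point $\xi=(\theta,N)\in\C^2$. If a prime has $\mu(p)\leq2^jY$, then one such point $\xi$ is congruent, modulo a prime ideal above $p$, to a lattice point in $[1,2^jY]^2$. We will construct a polynomial that vanishes to order $2^{J-j}$ at all these lattice points, for all $j$ at once, and evaluate it at a translate of $\xi$. Each of the $J$ scales imposes about the same number of conditions. In two variables the degree needed is the square root of the number of conditions, and this is the source of the factor $\sqrt J$. The main task is to ensure that the value is nonzero.

For $1\leq j\leq J$ and $v\in\{0,1,2\}$, define
\[
\kappa_j=2^{J-j},\qquad\Scal_j(v)=\{1,\ldots,(2^j+v)Y\}^2,\qquad\Wcal=\{0,\ldots,Y-1\}^2 .
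\]
Then $\Scal_j(v)+\Wcal\subseteq\Scal_j(v+1)$ for $v=0,1$. Let $I_v\subset\C[\bX]$ be the ideal of polynomials that vanish to order at least $\kappa_j$ at every point of $\Scal_j(v)$, for every $j$. Membership in $I_v$ amounts to the vanishing of at most
\begin{equation}\label{conditions}
\sum_{j=1}^J(2^{j+1}Y)^2\kappa_j^2=4J\cdot4^JY^2
\end{equation}
Taylor coefficients. Set
\[
D=\lceil3\sqrt J\,\rceil\,2^JY,\qquad E=3D\leq12\sqrt J\,2^JY .
\]
Throughout this section $Y$ is sufficiently large in terms of $J$; in particular $Y^2>D$.

\subsection{Step 1: separating the translates of $\xi$}

\begin{lem}\label{lem_separate}
The $Y^2$ linear functionals $Q\mapsto Q(\xi+\bw)$, for $\bw\in\Wcal$, are linearly independent on the space of polynomials in $I_1$ of degree at most $E$.
\end{lem}

\begin{proof}
The polynomials of degree at most $D$ form a space of dimension greater than $D^2/2$, which exceeds \eqref{conditions}. So a nonzero $Q_0\in I_2$ of least degree has $\deg Q_0\leq D$. By minimality, every irreducible factor of $Q_0$ vanishes at some point of $\Scal_J(2)$. The translates $Q_0(\bX+\bw)$ with $\bw\in\Wcal$ all lie in $I_1$. Let $F$ be their greatest common divisor.

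We claim that $F$ does not vanish at any point of $\xi+\Wcal$. Let $C$ be an irreducible factor of $F$. Each of the $Y^2$ polynomials $C(\bX-\bw)$ divides $Q_0$. Since $Y^2>D$, two of them are proportional, and they are then equal because their top homogeneous parts agree. So $C(\bX+\bz)=C(\bX)$ for some nonzero $\bz\in\Z^2$. Also $C$ divides $Q_0$, so it vanishes at some $\bx\in\Scal_J(2)$, and hence on all of $\bx+\Z\bz$. As $C$ is irreducible, its zero set is the line
\[
z_2(X_1-x_1)=z_1(X_2-x_2).
\]
Suppose that $\xi+\bw=(\theta+w_1,N+w_2)$ lies on this line. Since $\theta$ is irrational, we must have $z_2=0$. Then $N+w_2=x_2\leq2^{J+1}Y$, contrary to the hypothesis on $N$. This proves the claim.

The quotients $Q_0(\bX+\bw)/F$ have no common factor. Put $U_1=Q_0/F$, and let $U_2$ be a linear combination of these quotients that is not divisible by any irreducible factor of $U_1$. Such a combination exists because each of these factors excludes only a proper subspace. Then $U_1$ and $U_2$ are coprime, they have degree at most $D-\deg F$, and $FU_1,FU_2\in I_1$.

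Fix $\zeta\in\xi+\Wcal$. We next find an element of $I_1$ of degree at most $2D$ that is nonzero at $\zeta$. If $U_i(\zeta)\neq0$ for some $i$, we take $FU_i$. Otherwise $U_1$ and $U_2$ both vanish at $\zeta$, and being coprime they are nonconstant. The polynomial
\[
S_0=\prod_{x=1}^{(2^J+1)Y}(X_1-x)^{2^J}
\]
lies in $I_1$ and is nonzero at $\zeta$. By Lemma \ref{lem_reduce}, there is a polynomial $S\equiv S_0$ modulo $(U_1,U_2)$ of degree at most $2(D-\deg F)$. Then $FS$ lies in $I_1$, has degree at most $2D$, and takes the nonzero value $F(\zeta)S_0(\zeta)$ at $\zeta$.

Finally, we multiply this element by the equations of the $2(Y-1)$ horizontal and vertical lines of the grid $\xi+\Wcal$ that do not pass through $\zeta$. The result lies in $I_1$, has degree at most $2D+2Y\leq E$, and is nonzero at $\zeta$ but zero at every other point of the grid. Since $\zeta$ was arbitrary, the lemma follows.
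\end{proof}

\subsection{Step 2: an auxiliary polynomial with small coefficients}

\begin{lem}\label{lem_aux}
There exist $\bw\in\Wcal$ and a polynomial
\[
Q=\sum_{i_1+i_2\leq E}c_{i_1,i_2}\binom{X_1}{i_1}\binom{X_2}{i_2}\in I_1,
\]
with integers $|c_{i_1,i_2}|\leq\exp(O_J(Y))$, such that $Q(\xi+\bw)\neq0$.
\end{lem}

\begin{proof}
Let $V$ be the $\Q$-vector space of polynomials in $\Q[\bX]$ of degree at most $E$. Let $V_1=V\cap I_1$, and let $V_0\subseteq V_1$ be the subspace of polynomials that vanish on $\xi+\Wcal$. The conditions defining $I_1$ have rational coefficients, so $V_1\otimes\C$ is the space in Lemma \ref{lem_separate}. The $Y^2$ functionals in that lemma vanish on $V_0\otimes\C$. Writing $\rho=\dim V/V_1$ and $\nu=\dim V/V_0$, we deduce that
\[
\nu-\rho\geq Y^2 .
\]
Moreover $\rho\leq4J\cdot4^JY^2$ by \eqref{conditions}, so that $\rho/(\nu-\rho)\leq4J\cdot4^J$.

The products $\binom{X_1}{i_1}\binom{X_2}{i_2}$ with $i_1+i_2\leq E$ form a basis of $V$. Select $\nu$ of them whose images form a basis of $V/V_0$, and let $Q$ be a linear combination of these with unknown coefficients. Select also $\rho$ of the Taylor coefficients in the definition of $I_1$ whose vanishing cuts out $V_1$ in $V$. The requirement $Q\in V_1$ is then a system of $\rho$ linear equations in $\nu\leq(E+1)^2$ unknowns.

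These Taylor coefficients have total order less than $2^J$, and are taken at points with coordinates in $[1,E]$. Multiply the equations by $\Lambda_E^{2^J}$. By Lemma \ref{lem_binomial} and Chebyshev's bound $\log\Lambda_E\ll E$, their coefficients become integers of size $\exp(O_J(Y))$. Lemma \ref{lem_siegel} now gives a nonzero integer solution of size $\exp(O_J(Y))$. The corresponding $Q$ lies in $V_1$. It does not lie in $V_0$, since the selected products are linearly independent modulo $V_0$.
\end{proof}

\subsection{Step 3: Proof of Theorem \ref{thm_modp}}

Let $K=\Q(\theta)$, and let $\ell$ be the leading coefficient of $g$. Then $|\ell|\leq H$, the number $\ell\theta$ is an algebraic integer, and $\theta$ has house at most $2H$. Take $Q$ and $\bw$ from Lemma \ref{lem_aux}. Since $E!\,Q\in\Z[\bX]$, the number
\[
\Gamma=\ell^EE!\,Q(\theta+w_1,N+w_2)
\]
is a nonzero element of $\Ocal_K$. We have $|\binom zi|\leq\max\{1,|z|\}^i$ for all $z\in\C$, and $Y\leq H$, and $Y\leq E\ll_JY$. The house of $\Gamma$ is therefore at most
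\[
H^E\cdot E^E\cdot\exp(O_J(Y))\cdot(3H)^E\leq H^{3E}\exp(O_J(Y))\leq H^{4E}.
\]
Consequently
\begin{equation}\label{norm_bound}
\log|\Nm\Gamma|\leq4[K:\Q]E\log H\leq48[K:\Q]\sqrt J\,2^JY\log H .
\end{equation}

Let $\mathcal B_\theta$ be the set of primes $p\nmid\ell$ with $Y<\mu(p)\leq2^JY$ for which $\theta\equiv r(p)$ modulo some prime ideal $\pfrak$ of $K$ above $p$. Given $p\in\mathcal B_\theta$, choose $1\leq j\leq J$ with $2^{j-1}Y<\mu(p)\leq2^jY$. The point $(r(p),s(p))+\bw$ lies in $\Scal_j(1)$. So the Taylor expansion of $E!\,Q$ at this point has integer coefficients and no terms of degree less than $\kappa_j$. To evaluate at $\xi+\bw$, we substitute the increments $\theta-r(p)$ and $N-s(p)$, both of which have positive valuation at $\pfrak$. It follows that $\pfrak^{\kappa_j}\mid\Gamma$, and hence
\[
\ord_p\Nm\Gamma\geq\kappa_j=2^{J-j}\geq\frac{2^{J-1}Y}{\mu(p)}.
\]
Multiplying by $\log p$, summing over $p$ and comparing with \eqref{norm_bound}, we obtain
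\begin{equation}\label{one_root}
\sum_{p\in\mathcal B_\theta}\frac{\log p}{\mu(p)}\leq96\,[\Q(\theta):\Q]\sqrt J\log H .
\end{equation}

Now let $\theta$ run over one root of each irreducible factor of $g$ over $\Q$. For an integer $r$, the value $g(r)$ is $\ell$ times a product of positive powers of the norms $\Nm(r-\theta)$. Hence every prime $p\nmid\ell$ with $Y<\mu(p)\leq2^JY$ belongs to some $\mathcal B_\theta$. By \eqref{one_root}, these primes contribute at most $96\,d\sqrt J\log H$ to the sum in the theorem. The primes dividing $\ell$ contribute at most $\log H$. This proves Theorem \ref{thm_modp}, and so completes the proofs of Theorems \ref{thm_main} and \ref{thm_quant}. \qed

\end{document}
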